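\documentclass[12pt,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\large\bf\boldmath Isoscalar and isovector kaon form factors from
$e^+e^-$ data alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the isospin limit, the $e^+e^-\to K^+K^-$ and
$e^+e^-\to K_SK_L$ cross sections determine the moduli of the isoscalar and
isovector kaon form factors and their relative phase, sign included, at all
energies. The proof uses analyticity and one threshold singularity of definite
isospin, and needs neither $\tau$ data nor a resonance model. A closed formula
with an error bound is obtained at the $\Lambda\bar\Lambda$ threshold. For sums
of Breit-Wigner poles, the two cross sections remove the multiple-solution
ambiguity. Present data do not resolve the threshold, but they give
model-independent limits above the $\tau$ mass.
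\end{abstract}

\maketitle

\section{Introduction}
The isospin content of the kaon electromagnetic form factors shows how the
$\rho$, $\omega$, and $\phi$ families couple to kaons. It is also needed
whenever $e^+e^-$ and $\tau$ data on kaon pairs are compared.

Both $e^+e^-\to K^+K^-$ and $e^+e^-\to K_SK_L$ are now measured far above the
$\tau$ mass. The BABAR results~\cite{BABAR-c,BABAR-n} were followed by BESIII
scans of the two channels at $\sqrt{s}=2.00-3.08$ GeV~\cite{BES-c,BES-n} and of
the neutral channel at $3.51-4.95$ GeV~\cite{BES-high}.

We write $F_c$ and $F_n$ for the charged and neutral form factors. The Born
cross sections are
\begin{equation}
\sigma_{K^+K^-}=\frac{\pi\alpha^2\beta^3}{3s}\,|F_c|^2C_{FS},\qquad
\sigma_{K_SK_L}=\frac{\pi\alpha^2\beta^3}{3s}\,|F_n|^2,
\end{equation}
where $\beta$ is the kaon velocity and $C_{FS}$ is the final-state correction.
In terms of the isoscalar form factor $S$ and the isovector form factor
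$V$~\cite{kuhn},
\begin{equation}
F_c=S+V,\qquad F_n=S-V. \label{iso}
\end{equation}
Let $a=|F_c|$, $b=|F_n|$, $\theta=\arg(F_n/F_c)$, and $\Delta\phi=\arg(V/S)$.
Then
\begin{eqnarray}
4|S|^2&=&a^2+b^2+2ab\cos\theta,\nonumber\\
4|V|^2&=&a^2+b^2-2ab\cos\theta,\nonumber\\
4|S||V|e^{i\Delta\phi}&=&a^2-b^2-2iab\sin\theta. \label{sep}
\end{eqnarray}
The cross sections give $a$ and $b$, so the separation of the two isospins
amounts to finding $\theta$.

Beloborodov, Druzhinin, and Serednyakov~\cite{BDS} concluded that the cross
sections are insufficient for this. They took $|V|$ from the
$\tau^-\to K^-K_S\nu_\tau$ spectrum~\cite{BABAR-tau} and obtained $|S|$ and
$\cos\Delta\phi$ from 1.06 to 1.78 GeV. Their method relies on the
conserved-vector-current (CVC) hypothesis, ends at the $\tau$ mass, and leaves
the sign of $\Delta\phi$ open. Later analyses obtain $V$ at low energy from
$\pi\pi\to K\bar K$ with a pole model for $S$~\cite{stamen}, fit resonance
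models~\cite{sherpa}, or use the $\tau$ data because the decomposition of the
$e^+e^-$ data is regarded as model dependent~\cite{inel}. We show that $\theta$
is in fact fixed by the energy dependence of $a$ and $b$.

The ingredients are known. Threshold cusps~\cite{wigner} are sensitive to the
phase between a direct and a rescattered amplitude~\cite{baz,wong,guo}. The
freedom left in an analytic function by its modulus is a classical
subject~\cite{grohs}. Czy\.z and K\"uhn~\cite{czyz} pointed out that neutral-kaon
data and isospin can resolve an ambiguity in $\psi(2S)\to K^+K^-$. To our
knowledge, the uniqueness statements and the inversion formula below are new.

We work in the isospin limit and at lowest order in $\alpha$, and assume the
standard analytic structure~\cite{eden}:
\begin{itemize}
\item[(i)] $S$ and $V$ are holomorphic for ${\rm Im}\,s>0$ and continuous up to
the physical region $s>4m_K^2$.
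\item[(ii)] Each of them can be continued through any interval of the physical
region that contains no threshold of its own isospin.
\end{itemize}
The second property holds because the unitarity relation for each form factor
contains only intermediate states with its isospin. For example, a
$\Lambda\bar\Lambda$ pair has $I=0$. The point $s_0=4m_\Lambda^2$,
$\sqrt{s_0}=2.2314$ GeV, is therefore a threshold of $S$ and a regular point
of $V$.

Let $J$ be an open interval of the physical region on which $a$ and $b$ do not
vanish. Let $G$ be a connected open set that contains the upper half-plane and
meets the real axis exactly in $J$. We call a pair $(S,V)$ admissible if it
satisfies (i) and $V$ continues to a meromorphic function on $G$. In the example
above, $G$ is the upper half-plane together with a small disc around $s_0$. Our
main result is the following.

{\it Let $(S,V)$ be an admissible pair in which $S$ has no meromorphic
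continuation to $G$. Then every admissible pair with the same $a$ and $b$ on $J$
has the same ratio $F_n/F_c$ throughout the upper half-plane. At any energy where
the two pairs give the same cross sections, they give the same $|S|$, $|V|$, and
$\Delta\phi$, including the sign of $\Delta\phi$.}

To prove this, mark the second pair by a tilde and define
\begin{equation}
U_c=\tilde F_c/F_c,\qquad U_n=\tilde F_n/F_n .
\end{equation}
These functions are meromorphic in the upper half-plane. Since $F_c$ and $F_n$
are continuous and nonzero on $J$, both $U_j$ ($j=c,n$) are continuous up to $J$.
They have unit modulus there. By the Schwarz reflection principle, the formula
\begin{equation}
U_j(s)=1\big/\,\overline{U_j(\bar s)},\qquad {\rm Im}\,s<0,
\end{equation}
continues them meromorphically through the whole of $J$ into the lower
half-plane. In particular, they are meromorphic on $G$, whatever singularities
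the form factors have there. In the upper half-plane Eq.~(\ref{iso}) gives
\begin{equation}
2\tilde V=U_cF_c-U_nF_n=(U_c-U_n)\,S+(U_c+U_n)\,V. \label{key}
\end{equation}
If $U_c-U_n$ were not identically zero, the function
\begin{equation}
\frac{2\tilde V-(U_c+U_n)V}{U_c-U_n}
\end{equation}
would be a meromorphic continuation of $S$ to $G$, contrary to the hypothesis.
Hence $U_c=U_n$, that is, $\tilde F_cF_n-\tilde F_nF_c=0$ in the upper
half-plane. By continuity this also holds on the entire physical region. At an
energy where the cross sections agree, the vectors $(F_c,F_n)$ and
$(\tilde F_c,\tilde F_n)$ are thus proportional and of equal length. They differ
by a common phase factor, which does not affect $|S|$, $|V|$, or $\Delta\phi$.
This completes the proof.

The hypothesis on $S$ can be checked in the data. If $S$ did continue to $G$,
then $F_c$ would be meromorphic on $G$ and, being continuous on $J$, would have
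no poles on $J$. The function $a^2=F_c(s)\overline{F_c(\bar s)}$ would then be
analytic on $J$, and so would $b^2$. A cusp at $s_0$ in either cross section,
however small, is therefore sufficient.

The roles of $S$ and $V$ can be exchanged, by using
$2\tilde S=(U_c+U_n)S+(U_c-U_n)V$ in place of Eq.~(\ref{key}). This covers
isovector thresholds such as $\Lambda\bar\Sigma^0$. The statement also allows the
singularity to lie below the real axis, as does the isoscalar $\phi\eta$ branch
point near 1.57 GeV.

Property (ii) cannot be dropped. Suppose that $F_n$ is multiplied by
\begin{equation}
z(s)=\frac{2m_K-\sqrt{4m_K^2-s}}{2m_K+\sqrt{4m_K^2-s}},
\end{equation}
which has unit modulus in the physical region. Property (i), both cross
sections, and the normalizations $F_c(0)=1$, $F_n(0)=0$ are preserved, while
$\theta$ changes. This second solution is excluded because it puts a
$\Lambda\bar\Lambda$ cusp into the isovector form factor.

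Near a two-body threshold the solution can be written explicitly. There the form
factor has a square-root branch point~\cite{eden,guo},
\begin{equation}
S=A+\kappa B,\qquad \kappa=\sqrt{s_0-s},
\end{equation}
with $A$ and $B$ holomorphic at $s_0$, and with $\kappa=-i\sqrt{s-s_0}$ above the
threshold. The constant $B(s_0)$ is proportional to the product of the $S$-wave
amplitudes for $\gamma^*\to\Lambda\bar\Lambda$ and $\Lambda\bar\Lambda\to K\bar K$.
No selection rule makes it vanish, and we assume $B(s_0)\ne0$. With $A_c=A+V$ and
$A_n=A-V$ we have $F_j=A_j+\kappa B$, where $B$ is the same in both channels. For
real $x=s-s_0$,
\begin{eqnarray}
|F_j|^2&=&|A_j|^2-x|B|^2+2\sqrt{-x}\;{\rm Re}(\bar A_jB),\qquad x<0,\nonumber\\
|F_j|^2&=&|A_j|^2+x|B|^2+2\sqrt{x}\;\,{\rm Im}(\bar A_jB),\qquad\ \ x>0.
\label{cusp}
\end{eqnarray}
Below ($-$) and above ($+$) the threshold, each measured function thus has the
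form
\begin{equation}
|F_j|^2=E_j^{\mp}(x)+\sqrt{|x|}\;O_j^{\mp}(x),
\end{equation}
where $E_j^\mp$ and $O_j^\mp$ are convergent real power series in $x$. The data
fix them uniquely through the even and odd powers of $\sqrt{|x|}$. By
Eq.~(\ref{cusp}), the combinations
\begin{equation}
X_j\equiv\tfrac12(E_j^-+E_j^+)=|A_j|^2,\qquad
C_j\equiv O_j^-+iO_j^+=2\bar A_jB \label{XC}
\end{equation}
satisfy $2X_j/C_j=A_j/B$. In a neighborhood of $s_0$ we therefore obtain
\begin{equation}
\frac{F_n}{F_c}=\frac{2X_n/C_n+\kappa}{2X_c/C_c+\kappa}. \label{inv}
\end{equation}
The right-hand side contains only measurable quantities. Its continuation gives
the ratio at all other energies.

At the threshold itself $C_j=2\bar F_jB$, and the result is
\begin{equation}
\theta(s_0)=\arg C_c(0)-\arg C_n(0),\qquad
\left|\frac{C_n(0)}{C_c(0)}\right|=\frac{b}{a}. \label{theta}
\end{equation}
The first relation, inserted into Eqs.~(\ref{sep}), gives $|S|$, $|V|$, and the
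signed $\Delta\phi$. It is insensitive to the normalization of either cross
section, and it needs no knowledge of the $\Lambda\bar\Lambda$ interaction. The
second relation tests the isospin purity of the cusp.

Equation~(\ref{theta}) is stable against experimental errors and isospin
breaking. Put $g_j^\pm(t)=|F_j(s_0\pm t^2)|^2$ for $t\ge0$, so that
$O_j^\pm(0)$ is the derivative of $g_j^\pm$ at $t=0$. Measurements at the five
points $s_0$, $s_0\pm h^2$, and $s_0\pm4h^2$ give the estimates
\begin{equation}
\hat O_j^\pm=\frac{4g_j^\pm(h)-g_j^\pm(2h)-3g_j^\pm(0)}{2h}.
\end{equation}
Suppose that each value of $|F_j|^2$ is known to within $\delta_j$, and that
$|d^3g_j^\pm/dt^3|\le K_j$ for $0\le t\le2h$. The measurement errors change
$\hat O_j^\pm$ by at most $4\delta_j/h$. The remainder of this one-sided
difference formula is at most $K_jh^2/3$. The error of $C_j(0)$ is then at most
\begin{equation}
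\Delta_j=\sqrt2\left(\frac{4\delta_j}{h}+\frac{K_jh^2}{3}\right),
\end{equation}
and for $\Delta_j<|C_j(0)|$ the error of its phase is at most
$\arcsin(\Delta_j/|C_j(0)|)$.

Isospin breaking, for example $\Lambda$-$\Sigma^0$ mixing, gives $V$ a small cusp
$\epsilon\kappa B$ with $|\epsilon|<1$. This multiplies $C_c$ by $1+\epsilon$ and
$C_n$ by $1-\epsilon$. It shifts the extracted angle by the argument of
$(1+\epsilon)(1-\bar\epsilon)=1-|\epsilon|^2+2i\,{\rm Im}\,\epsilon$, which does
not exceed $2\arctan|\epsilon|$ in magnitude. Altogether, the extracted angle
$\hat\theta$ obeys
\begin{equation}
|\hat\theta-\theta(s_0)|\le\arcsin\frac{\Delta_c}{|C_c(0)|}
+\arcsin\frac{\Delta_n}{|C_n(0)|}+2\arctan|\epsilon|. \label{err}
\end{equation}
For errors $\delta_j$ of order $\delta$ and $h\propto\delta^{1/3}$, the first two
terms fall as $\delta^{2/3}$. This bound concerns the threshold only. Carrying
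Eq.~(\ref{inv}) to distant energies is an analytic continuation. It is unique for
exact data in the isospin limit, but it amplifies errors, and we claim no error
bound for it.

The size of the cusp is not known, and we can give only a rough estimate. Let
$p$ be the probability that a slow $\Lambda\bar\Lambda$ pair in the $^3S_1$ state
turns into $K\bar K$. A single rescattering changes a kaon cross section $\sigma$
by a fraction of order $\sqrt{p\,\sigma_{\Lambda\bar\Lambda}/(2\sigma)}$. At
2.2324 GeV the $\Lambda\bar\Lambda$, $K^+K^-$, and $K_SK_L$ cross sections are
about 305, 253, and 24 pb~\cite{BES-LL,BES-c,BES-n}. The illustrative value
$p=10^{-3}$ would give effects of about 2.5\% and 8\% in the charged and neutral
channels.

The BESIII scans have only one point within 30 MeV of the threshold, so
Eq.~(\ref{theta}) cannot be evaluated yet. What they do give at present follows
from letting $\theta$ vary freely in Eqs.~(\ref{sep}). For $b<a$ the real part of
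the last equation is positive and $\tan|\Delta\phi|\le2ab/(a^2-b^2)$. Therefore
\begin{equation}
\frac{a-b}{2}\le|S|,\,|V|\le\frac{a+b}{2},\qquad
|\Delta\phi|\le2\arctan\frac{b}{a}. \label{tri}
\end{equation}
These triangle inequalities are the best possible from data at a single energy.
The limits on the moduli are reached at $\theta=0$ and $\pi$, and the limit on
the phase at $\theta=\pm\pi/2$.

Table~\ref{tab1} lists the limits at seven energies common to
Refs.~\cite{BES-c,BES-n}. We take $a$ from Ref.~\cite{BES-c} and use
$b/a=(\sigma_{K_SK_L}/\sigma_{K^+K^-})^{1/2}$. The omitted phase-space and
final-state factors change this ratio by less than 1\%. The last row uses the
ratio quoted in Ref.~\cite{BES-high}. The small relative phase found below
1.5 GeV in Ref.~\cite{BDS} is evidently not confined to that region: the phase
must be small wherever neutral kaons are produced weakly.

\begin{table}
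\centering
\caption{\label{tab1}Limits~(\ref{tri}) above the $\tau$ mass. Statistical and
systematic errors are added in quadrature. The error in the third column applies
to both ends of the range.}
\begin{tabular*}{.9\textwidth}{l@{\extracolsep{\fill}}ccc}
\hline
$\sqrt{s}$, GeV & $b/a$ & Range of $|S|$ and $|V|$ & Maximal $|\Delta\phi|$, deg\\
\hline
2.000 & $0.392\pm0.025$ & $0.097-0.222\ (\pm0.005)$ & $42.8\pm2.5$\\
2.125 & $0.299\pm0.015$ & $0.085-0.158\ (\pm0.002)$ & $33.3\pm1.6$\\
2.232 & $0.310\pm0.024$ & $0.100-0.190\ (\pm0.004)$ & $34.5\pm2.5$\\
2.309 & $0.291\pm0.020$ & $0.089-0.163\ (\pm0.003)$ & $32.5\pm2.1$\\
2.396 & $0.195\pm0.020$ & $0.078-0.115\ (\pm0.002)$ & $22.1\pm2.2$\\
2.646 & $0.303\pm0.026$ & $0.054-0.101\ (\pm0.003)$ & $33.7\pm2.7$\\
2.900 & $0.215\pm0.028$ & $0.047-0.073\ (\pm0.002)$ & $24.2\pm3.1$\\
\hline
$3.51-4.95$ & $0.21\pm0.01$ & $[\,0.395-0.605\ (\pm0.005)\,]\,a$ & $23.7\pm1.1$\\
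\hline
\end{tabular*}
\end{table}

We now turn to the vector-meson-dominance description with constant widths. It
has no branch points, so the argument above does not apply to it. The form
factors are
\begin{equation}
F_c=\sum_{k=1}^{m}\frac{R_k}{p_k-s},\qquad
F_n=\sum_{k=1}^{m}\frac{\eta_kR_k}{p_k-s}, \label{vmd}
\end{equation}
where the poles $p_k=M_k^2-iM_k\Gamma_k$ are distinct and $\Gamma_k>0$. The sign
$\eta_k$ is $+1$ for the $\omega$ and $\phi$ families and $-1$ for the $\rho$
family. We allow the couplings $R_k$ to be arbitrary nonzero complex numbers. A
single cross section is then described equally well by up to $2^{m-1}$ sets of
couplings, related by complex conjugation of zeros of the
amplitude~\cite{bukin,bai}. For the two channels together the situation is
different.

{\it For given $p_k$ and $\eta_k$, the values of $a$ and $b$ at any $2m-1$ distinct
energies determine $|S|$, $|V|$, and the signed $\Delta\phi$ at all energies. If
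$S$ and $V$ have no common zero, they also determine all the $R_k$ up to one
overall phase.}

For the proof, write $F_j=N_j/Q$ with $Q=\prod_k(p_k-s)$. The polynomials $N_j$
have degree at most $m-1$, and Eq.~(\ref{vmd}) gives
\begin{equation}
N_n(p_k)=\eta_kN_c(p_k),\qquad N_c(p_k)\ne0. \label{res}
\end{equation}
The polynomial $H_j(s)=N_j(s)\overline{N_j(\bar s)}$ has degree at most $2m-2$
and equals $|Q|^2|F_j|^2$ on the real axis. It is therefore fixed by the data,
and so are $a$ and $b$ at all energies. Setting $s=\bar p_k$ and using
Eq.~(\ref{res}), we find
\begin{equation}
N_c(\bar p_k)=\frac{H_c(\bar p_k)}{\overline{N_c(p_k)}},\qquad
N_n(\bar p_k)=\frac{\eta_kH_n(\bar p_k)}{\overline{N_c(p_k)}}. \label{mirror}
\end{equation}
A second solution $\tilde N_j$ obeys Eqs.~(\ref{res}) and (\ref{mirror}) with the
same $H_j$. Consider the polynomial $D=\tilde N_cN_n-\tilde N_nN_c$. It vanishes
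at every $p_k$ by Eq.~(\ref{res}) and at every $\bar p_k$ by Eq.~(\ref{mirror}).
It thus has $2m$ distinct roots and degree at most $2m-2$, so $D=0$. The two
solutions have the same ratio $F_n/F_c$, and Eqs.~(\ref{sep}) give the first
claim.

If $S$ and $V$ have no common zero, then $N_c$ and $N_n$ are coprime, since by
Eq.~(\ref{res}) they do not vanish at the poles either. From $D=0$ it follows that
$\tilde N_j=UN_j$ with a single polynomial $U$. This polynomial has unit modulus on
the real axis, so it is a constant phase factor. This proves the second claim.
Complex couplings can therefore be fitted to the two cross sections without $\tau$
data, and no exactly degenerate solutions appear. Nearly degenerate ones can still
occur when the errors are large.

In conclusion, we have shown that the two $e^+e^-\to K\bar K$ cross sections
contain the complete isospin decomposition of the kaon form factors, provided
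that one form factor has a branch point where the other is regular. Compared with
the method of Ref.~\cite{BDS}, the decomposition needs no $\tau$ data and no CVC
hypothesis, is not limited by the $\tau$ mass, and includes the sign of the
relative phase. At the $\Lambda\bar\Lambda$ threshold it is given by
Eq.~(\ref{theta}) with the error bound~(\ref{err}). The same uniqueness holds for
any sum of constant-width poles with known isospins. We have not obtained a
numerical value of the phase, which requires a fine scan of both channels around
2.231 GeV. Existing data already restrict its magnitude to at most
$(22\pm2)^\circ$ at 2.396 GeV and $(24\pm1)^\circ$ between 3.51 and 4.95 GeV.

\end{document}
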